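\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\Spec}{Spec}

\title[Weak weak approximation for double conic bundles]
{A short proof of weak weak approximation for double conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05, 14G12 (11G35).}

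\begin{document}

\begin{abstract}
Demeio and Streeter established weak weak approximation for surfaces with a
rational point and two conic fibrations whose fibers have no singular point in
common. We deduce their theorem from the Hasse--Weil bound for a single pencil
of curves and weak approximation on the projective line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A del Pezzo surface over a number field which has a rational point is expected
to satisfy \emph{weak weak approximation} (Definition~\ref{def:wwa}): once
finitely many places are discarded, its rational points should approximate any
collection of local points. In degree at least $5$ such a surface is rational,
so there is nothing to prove. Degree $4$ was settled by Salberger and
Skorobogatov \cite{SS}, and degree $3$ by Swinnerton-Dyer \cite{SD}.

In degrees $1$ and $2$, conic fibrations come in pairs, and one may spread a
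rational point over the surface by traveling along the two families of conics in
turn. Streeter \cite{STR} used this idea to prove the Hilbert property, and
Demeio and Streeter \cite{DS} strengthened the conclusion to weak weak
approximation under a genericity assumption. Demeio, Streeter and Winter
\cite{DSW} later treated surfaces of degree $2$ with a sufficiently general
rational point and no conic fibration. The purpose of this paper is to give a
short proof of the main theorem of \cite{DS}.

\subsection{Results}

\begin{theorem}[{Demeio--Streeter \cite[Thm.~1.1]{DS}}]\label{mainthm}
Let $K$ be a number field, let $X$ be a smooth projective surface over $K$ with
$X(K)\neq\emptyset$, and let $\pi_1,\pi_2\colon X\to\PP^1$ be conic fibrations.
Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the intersection number $r$ of a fiber of $\pi_1$ with a fiber of $\pi_2$
is non-zero;
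\item no point of $X$ is singular both on its $\pi_1$-fiber and on its
$\pi_2$-fiber.
\end{enumerate}
Then weak weak approximation holds for $X$.
\end{theorem}

The proof in \cite{DS} parametrizes chains of conics by a tower of rational
varieties of dimension up to five. After resolving their singularities, it shows
by induction along the tower that the last of them has split reduction at every
divisorial valuation of $K(X)$, and concludes by Denef's theorem on arithmetic
surjectivity \cite{DEN}. For smooth morphisms with split fibers, Denef's theorem
can be replaced by the Lang--Weil estimates and Noetherian induction
\cite[Lem.~2.10]{DSW}, but this leaves the tower and the analysis of its fibers
in place.

We dispense with the tower. The closure of the rational points is stable under
sliding along a smooth conic (Lemma~\ref{lem:slide}), and one may slide at one
place while standing still at the others. So it is enough to join any two general
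$K_v$-points by a chain of smooth conics, for each large place $v$ separately,
and these chains need not vary in an algebraic family. We find them in two steps.
Counting points on a line over the residue field shows that two slides bring any
point into general position modulo $v$ (Corollary~\ref{cor:general}). Two more
slides then bring it to a fixed conic, because the ways of doing so are
parametrized by a curve with good reduction (Proposition~\ref{prop:chain}).

\begin{remark}
Several ingredients are borrowed. The chains are those of \cite{STR,DS}. The
curves in Lemma~\ref{lem:pencil} occur in the proof of \cite[Lem.~3.4]{DS}, where
they are shown to be integral by comparing branch loci, and the fact that a conic
with a smooth rational point is split underlies \cite[Prop.~5.3]{DS}.
Lemma~\ref{lem:slide} is the basic step of the fibration method (see e.g.\
\cite{SKO}), where it is also standard to find local points by counting and
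lifting. Wei \cite[Lem.~3.2]{WEI} moves a point along a conic in order to improve
its reductions, much as in Lemma~\ref{lem:move}, and Zhang \cite[\S3]{ZHA} does
so along other rational curves. Those two papers use such moves to upgrade a given
weak approximation property to a form of strong approximation. Our contribution
is to arrange these ideas into a direct proof of Theorem~\ref{mainthm}; no result
of the papers named in this remark is assumed.
\end{remark}

In Section~\ref{sec:shared} we note that the same proof allows one to weaken
condition~(b).

\subsection{Conventions}
Varieties, and in particular surfaces, are geometrically integral. As in
\cite{DS}, a morphism from a smooth projective surface to $\PP^1$ is called a
\emph{conic fibration} if each of its fibers is isomorphic to a plane conic.

\subsection{Notation}
For a finite place $v$ of $K$, we write $\OO_v$ for the valuation ring of the
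completion $K_v$ and $q_v$ for the size of its residue field. For a finite set of
places $S$ containing the archimedean ones, $\OO_S$ is the ring of $S$-integers.
In Sections~\ref{sec:aux}--\ref{sec:proof}, the symbols $X,\pi_1,\pi_2,r$ are as
in Theorem~\ref{mainthm}. Fibers are nef, so $r\geq1$. We denote by $U\subset X$
the dense open set of points $P$ for which the two fibers $\pi_i^{-1}(\pi_i(P))$
are both smooth conics.

\section{Background}

\subsection{Weak approximation}

\begin{definition}\label{def:wwa}
A variety $W$ over $K$ satisfies \emph{weak weak approximation} if there is a
finite set of places $S$ such that $W(K)$ is dense in $\prod_{v\in T}W(K_v)$ for
every non-empty finite set of places $T$ disjoint from $S$.
\end{definition}

For $W=\PP^1$ one may take $S=\emptyset$; this is the classical weak
approximation theorem. Besides this, we need three standard facts. For the first
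two, see \cite[\S3.5]{POO}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:ift} (Implicit function theorem.) A smooth morphism of
$K_v$-varieties is open on $K_v$-points. If $W$ is a smooth $K_v$-variety and
$W'\subset W$ is a non-empty Zariski-open subset, then $W'(K_v)$ is dense in
$W(K_v)$.
\item\label{F:hensel} (Hensel's lemma.) On a smooth $\OO_v$-scheme, every point
with values in the residue field lifts to an $\OO_v$-point.
\item\label{F:weil} (Hasse--Weil bound \cite{WEIL}.) A smooth projective
geometrically connected curve of genus $g$ over $\mathbb{F}_q$ has at least
$q+1-2g\sqrt q$ rational points. In particular, it has one if $q>4g^2$.
\end{enumerate}

\subsection{Conic fibrations}\label{sec:conic}
Let $\pi\colon X\to\PP^1$ be a conic fibration over $K$. As $\pi$ is flat, the
locus $\Bad(\pi)$ where it is not smooth consists of the singular points of its
fibers. No geometric fiber $F$ is a double line $2L$, since then $F^2=L^2=0$ and
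adjunction would give $K_X\cdot F=K_X\cdot L=-2$. By generic smoothness only
finitely many fibers are singular, so $\Bad(\pi)$ is finite. Condition~(b) says
that $\Bad(\pi_1)\cap\Bad(\pi_2)=\emptyset$.

The restriction of $\omega_X^{-1}$ to a fiber $F\subset\PP^2$ is $\OO_F(1)$,
which has $h^0=3$ and $h^1=0$. Hence $\omega_X^{-1}$ embeds $X$, as a family of
conics, in a $\PP^2$-bundle over $\PP^1$.

\section{Auxiliary curves}\label{sec:aux}

Fix a smooth fiber $C$ of $\pi_1$ over a $K$-point of $\PP^1$. We do not ask that
$C$ have a rational point. Consider the fiber product
\[
Y=\{(A,B)\in C\times X:\ \pi_2(A)=\pi_2(B)\}
\]
and the morphism $f\colon Y\to\PP^1$, $(A,B)\mapsto\pi_1(B)$. A point of
$f^{-1}(s)$ is a way of passing from $\pi_1^{-1}(s)$ to $C$ along a fiber of
$\pi_2$.

\begin{lemma}\label{lem:pencil}
There is a dense open $V\subset\mathbb{A}^1_K$ over which $\pi_1$, $\pi_2$ and
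$f$ are smooth, and over which the fibers of $f$ are geometrically connected
curves of genus $g=(r-1)^2$.
\end{lemma}

\begin{proof}
We have to exclude only finitely many points of $\PP^1$, so we may argue over
$\overline K$. By (a), the restriction of $\pi_2$ to any smooth fiber of $\pi_1$
is finite of degree~$r$.

The projection $Y\to C$ is a base change of $\pi_2$, so $Y$ is smooth away from
the finitely many pairs $(A,B)$ with $B\in\Bad(\pi_2)$. Discard the images of
these pairs under $f$. Generic smoothness \cite[Cor.~III.10.7]{HAR} then gives a
dense open $V$ over which $f$, $\pi_1$ and $\pi_2$ are smooth.

For $s\in V$, the fiber $f^{-1}(s)$ is the pullback of the diagonal under
\[
\pi_2\times\pi_2\colon\ C\times\pi_1^{-1}(s)\longrightarrow\PP^1\times\PP^1 .
\]
It is therefore a divisor of type $(r,r)$ on
$C\times\pi_1^{-1}(s)\cong\PP^1\times\PP^1$. Such a divisor is ample, hence
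connected \cite[Cor.~III.7.9]{HAR}, and its genus is $(r-1)^2$ by adjunction.
\end{proof}

\section{Reduction}\label{sec:red}

\subsection{The excluded places}
Write $V=\Spec K[t,1/h]$ with $h$ monic, and put $N=\deg h+1$. Choose a finite set
of places $S$, containing the archimedean ones, such that $h\in\OO_S[t]$, the
schemes $X,Y$ have projective $\OO_S$-models $\cX,\cY$, and our morphisms extend
to $\pi_i\colon\cX\to\PP^1_{\OO_S}$ and $f\colon\cY\to\PP^1_{\OO_S}$. Put
$\cV=\Spec\OO_S[t,1/h]$. After enlarging $S$, the following hold.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S:conic} Each $\pi_i$ is flat, and its fibers are plane conics.
\item\label{S:b} At every point of $\cX$, at least one of $\pi_1,\pi_2$ is
smooth.
\item\label{S:V} Over $\cV$, the morphisms $\pi_1,\pi_2,f$ are smooth, and the
fibers of $f$ are geometrically connected curves of genus $g$.
\item\label{S:q} For all $v\notin S$, we have $q_v>\max(rN,4g^2)$.
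\end{enumerate}

Indeed, the first three properties hold over $K$, by \S\ref{sec:conic},
condition~(b) and Lemma~\ref{lem:pencil} respectively, and they spread out
\cite[\S3.2]{POO}; for \ref{S:conic}, one spreads out the embedding in a
$\PP^2$-bundle. The last property excludes only finitely many places. We keep this
$S$ until the end of Section~\ref{sec:proof}.

\subsection{Moving into general position}
Let $R$ be either $K$ or $\OO_v$ with $v\notin S$, and let $k$ be its residue
field. For $P\in\cX(R)$ we write $\bar P\in\cX(k)$ for the reduction of $P$. (If
$R=K$, then $k=K$ and $\bar P=P$.)

\begin{lemma}\label{lem:move}
Let $\{i,j\}=\{1,2\}$ and $P\in\cX(R)$. Suppose that the fiber $F$ of $\pi_i$
through $\bar P$ has a smooth $k$-point. Then there is $P'\in\cX(R)$ with
$\pi_i(P')=\pi_i(P)$ and $\pi_j(P')\in\cV(R)$.
\end{lemma}

\begin{proof}
A conic with a smooth $k$-point is either isomorphic to $\PP^1_k$ or the union of
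two distinct lines defined over $k$. By flatness of $\pi_i$, the line bundle
$\pi_j^*\OO(1)$ has degree $r$ on $F$, and its degree on each component is
non-negative. So $F$ has a component $L\cong\PP^1_k$ on which $\pi_j$ is
non-constant of degree at most $r$.

At most $N$ points of $\PP^1(k)$ lie outside $\cV$, so $\pi_j$ maps at most $rN$
points of $L(k)$ outside $\cV$. At most one point of $L(k)$ is singular on $F$.
Since $\#L(k)>rN+1$ by \ref{S:q}, some $x\in L(k)$ is smooth on $F$ and has
$\pi_j(x)\in\cV(k)$. If $R=K$, take $P'=x$. Otherwise, the $R$-scheme
$\pi_i^{-1}(\pi_i(P))$ is smooth at $x$, and we lift $x$ to an $R$-point $P'$ of
it by \ref{F:hensel}. As $\cV$ is open and $R$ is local, $\pi_j(P')\in\cV(R)$.
\end{proof}

\begin{corollary}\label{cor:general}
For every $P\in\cX(R)$ there are indices $\{i,j\}=\{1,2\}$ and points
$P',P''\in\cX(R)$ such that
\[
\pi_i(P)=\pi_i(P'),\qquad \pi_j(P')=\pi_j(P'')\in\cV(R),\qquad
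\pi_i(P'')\in\cV(R).
\]
In particular, $U(K)\neq\emptyset$.
\end{corollary}

\begin{proof}
By \ref{S:b}, some $\pi_i$ is smooth at $\bar P$, and Lemma~\ref{lem:move} gives
$P'$. By \ref{S:V}, $\pi_j$ is smooth at the reduction of $P'$, so the lemma
applied to $P'$, with $i$ and $j$ exchanged, gives $P''$. Taking $R=K$ and any
$P\in X(K)$, we obtain $P''\in U(K)$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

By a \emph{chain} in $U(K_v)$ we mean a finite sequence of points of $U(K_v)$ in
which any two consecutive terms have the same image under $\pi_1$ or under
$\pi_2$.

\begin{proposition}\label{prop:chain}
For $v\notin S$, any two points of $U(K_v)$ are joined by a chain.
\end{proposition}

\begin{proof}
All points of $C$ have the same image under $\pi_1$, so it suffices to join a
given $P\in U(K_v)$ to some point of $C\cap U$. As $\cX$ is projective, we may view
$P$ in $\cX(\OO_v)$. Let $P',P''$ be as in Corollary~\ref{cor:general}. Each fiber
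through $P'$ or $P''$ either contains $P$ or lies over $V$, so
$P',P''\in U(K_v)$.

Put $s=\pi_1(P'')\in\cV(\OO_v)$. By \ref{S:V}, the pullback of $\cY$ along $s$ is
a smooth projective curve over $\OO_v$ with geometrically connected fibers of
genus $g$. Its special fiber has a rational point by \ref{F:weil} and \ref{S:q},
so its generic fiber $f^{-1}(s)$ has a $K_v$-point $(A,B)$ by \ref{F:hensel}. The
morphism $f^{-1}(s)\to\PP^1$ given by $\pi_2(A)=\pi_2(B)$ is finite, so by
\ref{F:ift} we may choose $(A,B)$ with $\pi_2(A)\in V(K_v)$. Then
$A,B\in U(K_v)$, and
\[
P,\ P',\ P'',\ B,\ A
\]
is a chain ending on $C$.
\end{proof}

Now let $T$ be a non-empty finite set of places disjoint from $S$, and let $Z$ be
the closure of $U(K)$ in $\prod_{v\in T}U(K_v)$.

\begin{lemma}\label{lem:slide}
Let $i\in\{1,2\}$, let $(P_v)\in Z$, and let $(Q_v)\in\prod_{v\in T}U(K_v)$
satisfy $\pi_i(Q_v)=\pi_i(P_v)$ for all $v\in T$. Then $(Q_v)\in Z$.
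\end{lemma}

\begin{proof}
For $v\in T$, let $W_v\subset U(K_v)$ be an open neighborhood of $Q_v$. Since
$\pi_i$ is smooth on $U$, the set $\pi_i(W_v)$ is an open neighborhood of
$\pi_i(P_v)$ by \ref{F:ift}. As $(P_v)\in Z$, there is $P\in U(K)$ with
$\pi_i(P)\in\pi_i(W_v)$ for all $v\in T$. The fiber of $\pi_i$ through $P$ thus
meets every $W_v$. It is a smooth conic with a $K$-point, hence isomorphic to
$\PP^1_K$, and weak approximation provides a $K$-point of it lying in every
$W_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Corollary~\ref{cor:general}, $Z$ is non-empty. Take a point of $Z$ and a place
$w\in T$, and move the $w$-coordinate along a chain in $U(K_w)$, keeping the other
coordinates fixed. Lemma~\ref{lem:slide}, with $Q_v=P_v$ for $v\neq w$, shows that
we remain in $Z$ at every step. By Proposition~\ref{prop:chain}, we can in this
way replace the $w$-coordinate by any point of $U(K_w)$. Doing so for each
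$w\in T$ in turn, we find that $Z=\prod_{v\in T}U(K_v)$. This set is dense in
$\prod_{v\in T}X(K_v)$ by \ref{F:ift}, hence so is $X(K)$. Since $S$ does not
depend on $T$, the theorem follows.
\end{proof}

\section{Shared singular points}\label{sec:shared}

Lemma~\ref{lem:move} requires only that the fiber through $\bar P$ have some
smooth rational point, which need not be $\bar P$ itself. This gives a little more
than Theorem~\ref{mainthm}.

\begin{proposition}\label{prop:shared}
Theorem~\ref{mainthm} remains true if \textup{(b)} is replaced by the following
condition: for each closed point $x\in\Bad(\pi_1)\cap\Bad(\pi_2)$, one of the two
fibers through $x$, viewed as a conic over the residue field $\kappa(x)$, has a
smooth $\kappa(x)$-point.
\end{proposition}

\begin{proof}
Condition~(b) was used only through \ref{S:b}, in Corollary~\ref{cor:general}, to
ensure that one of the two fibers through $\bar P$ has a smooth $k$-point. We
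arrange this directly. For each of the finitely many $x$, choose an index $i$ and
a point $y_x\in X(\kappa(x))$ at which $\pi_i$ is smooth, with
$\pi_i(y_x)=\pi_i(x)$ in $\PP^1(\kappa(x))$. Let $\cZ_x$ be the reduced closure of
$x$ in $\cX$. After enlarging $S$, the locus where neither fibration is smooth is
the union of the $\cZ_x$, and each $y_x$ extends to a morphism from $\cZ_x$ to the
smooth locus of $\pi_i$ satisfying $\pi_i\circ y_x=\pi_i|_{\cZ_x}$. If $\bar P$
lies on some $\cZ_x$, then $y_x(\bar P)$ is the required point. Otherwise $\bar P$
itself is.
\end{proof}

When both fibers through a rational point of $\Bad(\pi_1)\cap\Bad(\pi_2)$ are
non-split, the covers built from chains of conics are not arithmetically
surjective \cite[Prop.~6.1]{DS}. We prove nothing in that case.

\end{document}
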